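\documentclass{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\GL}{GL}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\law}{\mathcal{C}}
\newcommand{\sig}{\Sigma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\begin{document}
\title{Transformations Preserving Multivariate and Matrix Cauchy Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1977, Letac determined the measurable functions of one real variable which take every Cauchy law to a Cauchy law. We solve the corresponding problem for real random vectors and matrices of all sizes, that is, for measurable maps between arbitrary real Grassmannians. A scalar function has this property if and only if it is one of Letac's functions of a single matrix entry, in a suitable projective chart.

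When the target has dimension at least two, Letac's functions disappear. In suitable charts, the map can only extract a submatrix and possibly transpose it. In particular, a measurable map from $\R^d$ to $\R^k$, $k\ge2$, which preserves the multivariate Cauchy family is linear-fractional.
\end{abstract}
\maketitle

\section{Introduction}
Cauchy laws appear whenever Gaussian data are observed only through the subspace they span. The axis of a centered normal vector has the angular Gaussian law \cite{tyler}, which is the multivariate Cauchy law in an affine chart. The span of several such vectors has the matrix angular Gaussian law \cite{chikuse}, which is the matrix Cauchy law in a chart of the Grassmannian. These families are stable under linear-fractional changes of variables, a fact which underlies much of their statistical theory (see \cite{mccullagh}, \cite{amr}). It is natural to ask which other transformations of the data leave the model intact.

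On the line, there are many. Pitman and Williams \cite{pitman} exhibited nonlinear functions of a Cauchy variable which are again Cauchy, a typical one being Boole's transformation $x-1/x$ (see \cite{adler}). Letac \cite{letac} gave the complete answer: up to sign, the functions which take every Cauchy law to a Cauchy law are the boundary values of the inner functions of the upper half-plane. Such a function may be infinite-to-one and nowhere continuous. He later showed that only M\"obius transformations preserve the \emph{conformal} Cauchy family of $\R^d$ when $d>1$ \cite{letac2}. That family has density proportional to $(1+|x|^2)^{-d}$ up to similarities, and is not the usual multivariate Cauchy family. For the Gaussian analogue, see \cite{nabeya}.

For the usual multivariate family, the work known to us goes in the opposite direction: one fixes the projective group and characterizes the law, as in Knight and Meyer \cite{knight}, Dunau and S\'enateur \cite{dunau}, or Kato and McCullagh \cite{kato}. We have found no answer to Letac's question for this family, even in the plane, nor for matrix Cauchy laws. One difficulty is that the parameter space is now a symmetric space of higher rank, with no complex structure. Another is that the family is preserved by maps which lower the dimension.

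We answer the question for all real Grassmannians, as source and as target. No continuity or injectivity is assumed, and it is enough to test the map on a set of parameters of positive measure. The complex and quaternionic models are not treated.

Section 2 describes the model and the obvious transformations which preserve it. Section 3 states the classification, Theorems \ref{scalar} and \ref{general}, with its consequences and two examples. In Section 4 we use the convexity of the likelihood to attach an analytic map of parameter spaces to a measurable transformation, and we derive differential equations for it. These are solved in Section 5, which proves Theorem \ref{scalar}. Theorem \ref{general} is deduced in Section 6.

\section{The Cauchy model on Grassmannians}
\subsection{Cauchy distributions}
Let $V=\R^m$, $0<r<m$ and $q=m-r$. We write $\G_r(V)$ for the Grassmannian of $r$-dimensional subspaces of $V$, and $\ann U\subset V^*$ for the annihilator of a subspace $U$. Let $\Pos(V)$ be the cone of positive definite covariance matrices. We regard $\sig\in\Pos(V)$ as a scalar product on $V^*$, and extend it \emph{bilinearly} to $V^*_\C$.

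The \emph{Cauchy law} $\law_\sig$ on $\G_r(V)$ is the law of the span of $r$ independent centered normal vectors of covariance $\sig$. It depends on $\sig$ up to a positive factor, and it is the only probability measure invariant under the orthogonal group of $\sig$. Its density (see \cite{chikuse}, \cite{amr}) can be written
\begin{equation}\label{density}
\frac{d\law_\sig}{d\law_I}(U)=(\det\sig)^{q/2}\det(Y^T\sig Y)^{-m/2},
\end{equation}
where the columns of $Y$ form an orthonormal basis of $\ann U$. All these laws have the same null sets. We take all maps to be Borel, and identify those which agree almost everywhere.

A splitting $V\cong\R^r\oplus\R^q$ defines a \emph{chart}, in which almost every $U$ is the graph of a $q\times r$ matrix $X$. In a chart, the Cauchy laws have densities proportional to
\[
\det\bigl(S_1+(X-M)^TS_2(X-M)\bigr)^{-m/2}\qquad(S_1,S_2>0).
\]
For $r=1$ these are the multivariate Cauchy laws of $\R^{m-1}$. For $m=2$ they are the Cauchy laws of the line, which we index by $z=\text{location}+i\,\text{scale}$ in the upper half-plane $\Hp$.

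\subsection{Cauchy-preserving maps}
A map $f:\G_r(V)\to\G_s(V')$ is \emph{Cauchy-preserving} if the image under $f$ of every Cauchy law is a Cauchy law. Point masses do not count as Cauchy laws. Linear isomorphisms are Cauchy-preserving. So is the \emph{duality} $U\mapsto\ann U$, which takes $\law_\sig$ to $\law_{\sig^{-1}}$.

Next, let $A\subset B\subset V$ be subspaces such that $s=r-\operatorname{codim}B$ satisfies $0<s<\dim B/A$. For almost all $U$,
\[
\pi_{A,B}(U)=(U\cap B+A)/A
\]
belongs to $\G_s(B/A)$. Put $W_0=\ann B$ and $W_1=\ann A$, and identify $(B/A)^*$ with the $\sig$-orthogonal complement $W_1\ominus W_0$. Let $\sig_{A,B}$ be the restriction of $\sig$ to this space. Every orthogonal transformation of $B/A$ is induced by one of $V$ which preserves $A$ and $B$. Hence $\pi_{A,B}$ takes $\law_\sig$ to $\law_{\sig_{A,B}}$.

We call \emph{elementary} a map $\pi_{A,B}$ followed by a linear isomorphism and possibly by the duality. In suitable charts, the elementary maps are the maps
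\begin{equation}\label{elementary}
X\mapsto PXQ+Z_0\qquad\text{and}\qquad X\mapsto PX^TQ+Z_0,
\end{equation}
with $P$ surjective and $Q$ injective.

The case $\dim B/A=2$ has a special role. Then $\dim W_0=r-1$ and $\dim W_1=r+1$. Choose a generator $\omega$ of $\Lambda^{r-1}W_0$ and a basis $\beta_0,\beta_1$ of $W_1$ modulo $W_0$. An affine coordinate of $\pi_{A,B}(U)$ is the \emph{pencil ratio}
\[
t(U)=\frac{(\omega\wedge\beta_1)(U)}{(\omega\wedge\beta_0)(U)}.
\]
In the chart where the denominator does not vanish, $t=c+x^TXy$ with $x,y\ne0$. Conversely, every such function is a pencil ratio.

Under $\law_\sig$, the parameter $\zeta(\sig)$ of the law of $t$ is the unique $z\in\Hp$ such that $\sig$ is degenerate on $(W_0)_\C\oplus\C(\beta_1-z\beta_0)$. Implicit differentiation gives
\begin{equation}\label{dzeta}
d\zeta(\delta)=v^T\delta v,\qquad 0\ne v\in(W_1\ominus W_0)_\C,\quad\sig(v,v)=0.
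\end{equation}

Finally, call \emph{inner} a nonconstant function
\[
\Phi(z)=c+kz+\int_\R\frac{1+xz}{x-z}\,d\mu(x)\qquad(z\in\Hp),
\]
where $c\in\R$, $k\ge0$, and $\mu$ is a finite positive singular measure. Its boundary values, also denoted by $\Phi$, are real almost everywhere. Letac's theorem \cite{letac} says that \emph{a function on $\R$ is Cauchy-preserving if and only if it equals $\pm\Phi$ with $\Phi$ inner}. The function $\Phi$ takes the law of parameter $z$ to that of parameter $\Phi(z)$.

\section{Classification of Cauchy-preserving maps}
\begin{theorem}\label{scalar}
A measurable function $f:\G_r(V)\to\R$ is Cauchy-preserving if and only if $f=\Phi\circ t$ for an inner function $\Phi$ and a pencil ratio $t$.
\end{theorem}

\begin{theorem}\label{general}
Let $\dim V'\ge3$. A measurable map $f:\G_r(V)\to\G_s(V')$ is Cauchy-preserving if and only if it is elementary.
\end{theorem}

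No sign is needed in Theorem \ref{scalar}, since $-t$ is a pencil ratio and $x\mapsto-\Phi(-x)$ is inner. In both theorems it suffices that $f_*\law_\sig$ be a Cauchy law for a set of $\sig$ of positive Lebesgue measure (Proposition \ref{analytic}). For random vectors we obtain the following.

\begin{corollary}
A measurable map $f:\R^d\to\R^k$ takes every multivariate Cauchy law to a multivariate Cauchy law if and only if it has the form
\[
f(x)=\Phi\Bigl(\frac{Lx+b}{c^Tx+e}\Bigr)\quad\text{if }k=1,\qquad
f(x)=\frac{Lx+b}{c^Tx+e}\quad\text{if }k\ge2,
\]
where $\Phi$ is inner and $\left(\begin{smallmatrix}L&b\\c^T&e\end{smallmatrix}\right)$ has rank $k+1$.
\end{corollary}

Comparing the sizes of the matrices in \eqref{elementary} gives a second consequence.

\begin{corollary}
For $m\ge3$, the Cauchy-preserving maps of $\G_r(\R^m)$ into itself are the projective transformations and, when $m=2r$, their compositions with the duality.
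\end{corollary}

The sufficiency in both theorems was seen in Section 2. Before proving the necessity, we look at two examples.

\begin{example}
The function $x_1-1/x_1$ of a Cauchy vector $(x_1,x_2)$ is Cauchy, whatever the parameters. By Theorem \ref{general}, no measurable function $h$ makes the pair $(x_1-1/x_1,\,h(x_1,x_2))$ bivariate Cauchy for all parameters. Thus \emph{a Cauchy-preserving map of $\R^d$ into itself can lose information only when $d=1$.}
\end{example}

\begin{example}\label{trace}
Consider the function $\tr X$ on $2\times2$ matrices. It is affine in each row and in each column, so it passes the tests suggested by the vector case. Yet it is not Cauchy-preserving. Indeed, let $X=X_2X_1^{-1}$, where $X_1,X_2$ have independent standard normal entries. Then $\tr X=N/Y$, with $N$ standard normal and independent of $Y=|\det X_1|/\|X_1\|$. If this ratio were Cauchy, Mellin transforms would show that $Y$ is half-normal. But $2Y$ is the product of a $\chi_4$ variable and an independent uniform variable on $[0,1]$, so that $\mathbb EY^4/(\mathbb EY^2)^2=27/10\ne3$. \emph{The case $\G_2(\R^4)$ therefore needs an argument of its own} (Proposition \ref{lines}).
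\end{example}

\section{The parameter map}
By \eqref{density}, the function
\[
u_\psi(\sig)=\int\psi\,d\law_\sig
\]
is real-analytic for every bounded measurable $\psi$.

We need the following facts from \cite[Theorem 1 and Section 4]{amr}. Let $P$ be a probability measure on $\G_s(\R^n)$. Its negative log-likelihood in the Cauchy model is geodesically convex on the space of positive definite matrices of determinant $1$. The Hessian vanishes in a direction $v$ only if $vU\subset U$ for $P$-almost all $U$. There is a unique minimizer if and only if
\begin{equation}\label{stable}
\int\dim(U\cap W)\,dP(U)<\frac sn\dim W\qquad\text{for all subspaces }0\ne W\ne\R^n.
\end{equation}

\begin{proposition}\label{analytic}
Let $f:\G_r(V)\to\G_s(\R^n)$ be measurable. Suppose that $f_*\law_\sig$ is a Cauchy law for a set of $\sig$ of positive measure. Then there is a real-analytic map $F$ such that $f_*\law_\sig=\law_{F(\sig)}$ for all $\sig$.
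\end{proposition}
\begin{proof}
The measures $P_\sig=f_*\law_\sig$ are mutually equivalent, hence all equivalent to the uniform law. The left side of \eqref{stable} is thus $\max\{0,s+\dim W-n\}$, and \eqref{stable} holds. Let $F(\sig)$ be the maximum likelihood estimate of $P_\sig$. The likelihood is jointly analytic in the two parameters. Its Hessian in the second is positive definite, because only scalar matrices preserve almost every subspace. By convexity and the implicit function theorem, $F$ is analytic.

If $P_\sig$ is a Cauchy law, then $P_\sig=\law_{F(\sig)}$ by Jensen's inequality. So, for each bounded $\psi$, the analytic function $u_{\psi\circ f}-u_\psi\circ F$ vanishes on a set of positive measure, hence everywhere.
\end{proof}

To return from $F$ to $f$ we use a weak form of Fatou's theorem, familiar in boundary theory \cite{furstenberg}.

\begin{lemma}\label{fatou}
Let $\mu_j\to\mu$ weakly be probability measures on $\G_r(V)$, and let $\psi$ be bounded and Borel. Then $\int\psi(gU)\,d\mu_j(U)\to\int\psi(gU)\,d\mu(U)$ in $L^1_{\rm loc}(\GL(V))$. In particular, $u_\psi=0$ implies $\psi=0$ almost everywhere.
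\end{lemma}
\begin{proof}
This is clear if $\psi$ is continuous. Let $K\subset\GL(V)$ be compact and invariant under left multiplication by orthogonal matrices. For every $U$, the image of the Haar measure of $K$ under $g\mapsto gU$ is one and the same multiple of $\law_I$. Replacing $\psi$ by $\psi'$ therefore changes each integral by at most $C\|\psi-\psi'\|_{L^1(\law_I)}$ in $L^1(K)$. The first claim follows by density. For the second, take Cauchy laws $\mu_j$ which tend to a point mass.
\end{proof}

For a function $u$ on $\Pos(V)$, let $Du=(D_{ab}u)$ be the symmetric matrix defined by $du(\delta)=\tr(\delta\,Du)$. The next lemma gives equations of the type introduced by Hua \cite{hua}.

\begin{lemma}\label{hua}
Every function $u=u_\psi$ satisfies
\begin{equation}\label{huaeq}
\sum_{b,c}\sig_{bc}D_{ab}D_{cd}u=-\frac{r+1}2D_{ad}u.
\end{equation}
If $r=1$, then $D_{ab}D_{cd}u$ is moreover symmetric in all four indices.
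\end{lemma}
\begin{proof}
It is enough to check \eqref{huaeq} for the density \eqref{density}. Let $\ell$ be its logarithm and $R=Y(Y^T\sig Y)^{-1}Y^T$. Then $R\sig R=R$, $\tr R\sig=q$, $dR(\delta)=-R\delta R$, and
\[
D\ell=\tfrac12(q\sig^{-1}-mR).
\]
Applied to $\ell$, the operator on the left of \eqref{huaeq} gives $\frac14\bigl(-q(m+1)\sig^{-1}+m(q+1)R\bigr)$. Also,
\[
D\ell\,\sig\,D\ell=\tfrac14\bigl(q^2\sig^{-1}+m(m-2q)R\bigr).
\]
The sum of these two matrices is $-\frac{r+1}2D\ell$, as required.

When $r=1$, the function $u$ is an integral against the normal density $n_\sig(x)$. The symmetry follows from the heat equation $D_{ab}n_\sig=\frac12\partial_{x_a}\partial_{x_b}n_\sig$.
\end{proof}

\section{Functions with values in the line}
In this section we identify the projective line with the unit circle. A law on the circle is Cauchy if and only if its moments are $w^k$, $k\ge1$, for some $|w|<1$. The case $|w|=1$ gives the point masses.

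Let $f$ be Cauchy-preserving with values in the circle. Its parameter map is $F=u_f$, which is nonconstant by Lemma \ref{fatou}. Since $F^2=u_{f^2}$, both $F$ and $F^2$ satisfy \eqref{huaeq}. Therefore the complex symmetric matrix $\xi=DF$ satisfies
\begin{equation}\label{null}
\xi\sig\xi=0.
\end{equation}
This is the usual mechanism in the theory of harmonic morphisms. Step 3 below is modelled on the Bernstein theorem of that theory (see \cite{baird} for both).

\subsection{Gradients of rank one}
\begin{proposition}\label{rankone}
If $\xi$ has rank at most one everywhere, then $f=\Phi\circ t$ as in Theorem \ref{scalar}.
\end{proposition}
\begin{proof}
Choose $\sig_0$ with $\xi(\sig_0)\ne0$, and extend $F$ holomorphically to complex symmetric matrices near $\sig_0$. There $\xi=vv^T$, where $v\ne0$ is holomorphic with values in $V^*_\C$, and $\sig(v,v)=0$. At real points, $v$ and $\bar v$ are independent, so $F$ is also a submersion on the real locus. We write $v^\perp$ for the $\sig$-orthogonal of $v$.

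\smallskip
\emph{Step 1: a subspace $E$ of dimension $r$.} The second derivative
\[
d^2F(\delta,\delta')=2\,dv(\delta)^T\delta'v
\]
is symmetric, and $\delta'v$ can be any vector. Hence $dv(\delta)=0$ when $\delta v=0$, and
\[
dv(\delta)=S\delta v
\]
for a symmetric matrix $S$ which depends holomorphically on $\sig$. Differentiating $\sig(v,v)=0$ gives $S\sig v=-v/2$. We have
\[
D_{ab}D_{cd}F=\tfrac12(v_av_cS_{bd}+v_av_dS_{bc}+v_bv_cS_{ad}+v_bv_dS_{ac}),
\]
so \eqref{huaeq} reduces to $\tr S\sig=-r$.

The expression $d^2v(\delta,\delta')=dS(\delta')\delta v+S\delta S\delta'v$ is symmetric too. It follows that $dS(\delta')=S\delta'S$ whenever $\delta'v=0$. Differentiate $\tr S\sig=-r$ in the direction $\delta'=xx^T$, with $x\in\ann v$, and polarize. This gives
\begin{equation}\label{idem}
x^T(S+S\sig S)y=0\qquad(x,y\in\ann v).
\end{equation}
The operator $-S\sig$ is self-adjoint for $\sig$. It acts by $1/2$ on $\C v$, and hence on $V^*_\C/v^\perp$. By \eqref{idem} it induces an idempotent on $v^\perp/\C v$, whose trace must be $r-1$. Consequently
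\[
E=\C v+S(\ann v)
\]
has dimension $r$, and the kernel of the restriction of $\sig$ to $E$ is exactly $\C v$.

\smallskip
\emph{Step 2: $E$ depends only on $F$.} Let $\mathcal L$ be a local level hypersurface of $F$. Its tangent vectors are the $\delta$ such that $y=\delta v$ lies in $\ann v$. The map $[v]$ from $\mathcal L$ to projective space thus has constant rank $r-1$. The cone $\mathcal Y$ over its image is locally a manifold, with tangent space $E$ at $v$.

Let $\eta$ be a vector field tangent to $\mathcal Y$. Differentiating $\sig(v,\eta)=0$ along $\mathcal L$ gives
\[
y^T\eta+\sig(Sy,\eta)+\sig(v,\partial_{Sy}\eta)=0.
\]
The first two terms cancel. For $\eta\in S(\ann v)$ this is \eqref{idem}, and for $\eta=v$ both terms vanish. So the functional $\alpha=\sig v\in\ann E$ annihilates the second fundamental form of $\mathcal Y$.

Now take $y\in\ann E$. Then $Sy\in\C v$, so $\delta$ is tangent to the fiber of $[v]$, and $d\alpha(\delta)\equiv y$ modulo $\alpha$. The functionals $\alpha$ attached to one fiber therefore span $\ann E$. Hence the second fundamental form vanishes, and $E$ is constant on $\mathcal L$.

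We obtain a holomorphic curve $E(w)$ of $r$-planes, defined on a small disc about $F(\sig_0)$, with $E=E(F(\sig))$. We may assume that each $w$ in the disc is a value of $F$ at a real point near $\sig_0$.

\smallskip
\emph{Step 3: the curve $E(w)$ lies in a real pencil.} From now on $\sig$ is real. Let $\Delta(\sig,w)$ be the Gram determinant of $\sig$ in a holomorphic basis of $E(w)$. Fix $w$, write $E=E(w)$, and consider
\[
\mathcal I=\{(u,\sig):u\in E\setminus\bar E,\ \sig\in\Pos(V),\ \sig(u,E)=0\}.
\]
Let $u\in E\setminus\bar E$. If $\alpha\in\ann E$ and $\alpha(\bar u)>0$, there is a positive definite $\sig$ with $\sig u=\alpha$. Indeed, this equation prescribes a scalar product on the real plane of $u$, and puts no condition on the restriction of $\sig$ to a complement. The real forms $\delta$ with $\delta u=0$ may be added in small amounts, and a generic one is nondegenerate on $E/\C u$. So we can also arrange that $\sig|_E$ has corank one.

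For the same reason, the real-linear map $\sig\mapsto\sig(u,\cdot)|_E$ is onto $E^*$. Thus $\mathcal I$ is an analytic manifold with nonempty convex fibers over the connected set $E\setminus\bar E$, and it is connected. Near the point considered in Step 2, the smooth hypersurfaces $\Delta(\cdot,w)=0$ and $F=w$ coincide. By analytic continuation, \emph{$F(\sig)=w$ on all of $\mathcal I$.}

Suppose that $\sig|_E$ has corank one, with kernel $\C u$. Then $u\notin\bar E$, because $\sig(u,\bar u)>0$. At $(\sig,w)$ we have, for some $c\ne0$,
\[
d_\sig\Delta(\delta)=c\,u^T\delta u,\qquad\partial_w\Delta=2c\,\sig(u,\dot Eu),
\]
where $\dot E:E\to V^*_\C/E$ is the derivative of the curve. The first map is onto $\C$. So $\Delta=0$ is a manifold near $(\sig,w)$, on which $F(\sig)-w$ vanishes. If $\partial_w\Delta$ were zero, $(0,1)$ would be tangent to this manifold, which is absurd.

We conclude that $\alpha(\dot Eu)\ne0$ whenever $\alpha\in\ann E$ and $\alpha(\bar u)\ne0$. In other words, $\dot Eu$ is a nonzero multiple of $\bar u$ in $V^*_\C/E$, for every $u\in E\setminus\bar E$. The identity $\dot Eu\wedge\bar u=0$ is sesquilinear, so it polarizes to $\dot Eu\wedge\bar u'=0$ for all $u,u'\in E$. Hence $(E+\bar E)/E$ is a line and is the image of $\dot E$. The kernel of $\dot E$ is a hyperplane contained in $E\cap\bar E$, and so equals it.

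This holds for every $w$. Derivatives of sections of $E+\bar E$ therefore stay in $E+\bar E$, and likewise for $E\cap\bar E$. These two spaces are thus constant. They are the complexifications of real spaces $W_0\subset W_1$ of dimensions $r-1$ and $r+1$.

\smallskip
\emph{Step 4: return to $f$.} Let $t$ be a pencil ratio attached to $W_0\subset W_1$. Since $\dot E\ne0$, the equation $\Delta(\sig,F(\sig))=0$ shows that $F$ is a function of $\zeta$ near $\sig_0$. Let $N$ be the connected group of those $g\in\GL(V)$ which preserve $A=\ann W_1$ and $B=\ann W_0$, and act trivially on $A$, $B/A$ and $V/B$. It fixes $\zeta$. By analyticity, it fixes $F$. Lemma \ref{fatou} then gives $f\circ g=f$ almost everywhere, for each $g\in N$.

The group $N$ is transitive on each fiber of $\pi_{A,B}$ in the open set of subspaces transverse to $A$ and $B$. Hence $f$ is a measurable function of $t$. That function is Cauchy-preserving because $\zeta$ is onto, and Letac's theorem applies.
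\end{proof}

\begin{corollary}\label{projective}
Theorem \ref{scalar} holds for $r=1$ and for $r=m-1$.
\end{corollary}
\begin{proof}
Let $r=1$. The last assertion of Lemma \ref{hua}, applied to $F$ and $F^2$, gives $\xi_{ab}\xi_{cd}=\xi_{ac}\xi_{bd}$. So $\xi$ has rank at most one. The other case is dual.
\end{proof}

\subsection{Lines in three-space}
\begin{proposition}\label{lines}
Theorem \ref{scalar} holds for $\G_2(\R^4)$.
\end{proposition}
\begin{proof}
We show that $\xi$ has rank at most one. Work on the symmetric space $\det\sig=1$, whose geodesics through $I$ are the curves $e^{\tau\delta}$. At $I$, the Riemannian Hessian of $F$ is $K(\delta,\delta)=d^2F(\delta,\delta)+\tr(\xi\delta^2)$. As $\tr\xi=0$, equation \eqref{huaeq} becomes
\begin{equation}\label{contraction}
\sum_bK_{ab,bd}=\frac{m-2r}4\,\xi_{ad}=0.
\end{equation}
By invariance, this holds at every point in an orthonormal frame.

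Write $\mathfrak{so}(4)=\Lambda^+\oplus\Lambda^-$, two commuting copies of the imaginary quaternions. The matrix product identifies $\Lambda^+\otimes\Lambda^-$ with the traceless symmetric matrices. The anticommutator of $x\otimes y$ and $x'\otimes y'$ is
\[
2(x\cdot x')(y\cdot y')I+2(x\times x')\otimes(y\times y').
\]
So \eqref{contraction} means that $K$ has trace zero and that
\begin{equation}\label{swap}
K(x\otimes y,x'\otimes y')=K(x\otimes y',x'\otimes y).
\end{equation}
In the same way, \eqref{null} means that $\xi=a\otimes b$ with $(a\cdot a)(b\cdot b)=0$. If $a$ and $b$ are both isotropic, their images are isotropic planes of opposite families. These meet in a line, and the matrix $\xi$ then has rank at most one.

Suppose therefore that, on an open set, $a\ne0$, $a\cdot a=0$ and $b\cdot b=1$. (The other case is symmetric.) The Levi-Civita connection is induced by connections on the bundles $\Lambda^\pm$, and
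\[
K(z,x\otimes y)=(\nabla_za\cdot x)(b\cdot y)+(a\cdot x)(\nabla_zb\cdot y).
\]
Complete $a$ to a basis $a,a^*,e$ with $a\cdot a^*=e\cdot e=1$, all other products being zero. Complete $b$ to an orthonormal basis $b,y_1,y_2$. Then
\[
K(\cdot,a\otimes y)=0\ \text{ for all }y,\qquad K(\cdot,e\otimes y_i)=0,\qquad K(z,e\otimes b)=\nabla_za\cdot e.
\]
The complex distribution $\ker dF$ is spanned by the vectors $x\otimes y_i$, $a\otimes b$ and $e\otimes b$. The form $K(\cdot,e\otimes b)$ vanishes on each of them. For $x\otimes y_i$ this follows from \eqref{swap}, and for $a\otimes b$ from the symmetry of $K$. For $e\otimes b$, its value is the trace of $K$. Since also $\nabla_za\cdot a=0$, we get $\nabla_za\in\C a$ for all $z\in\ker dF$.

As $\ker dF$ is involutive, the curvature $R(z,z')$ must preserve $\C a$ for all $z,z'\in\ker dF$. But $R(z,z')$ is a nonzero constant times the commutator $[z,z']\in\mathfrak{so}(4)$. For $z=e\otimes y_1$ and $z'=a^*\otimes y_1$, it takes $a$ to a nonzero multiple of $(e\times a^*)\times a=-e$. This is a contradiction.
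\end{proof}

\subsection{Proof of Theorem \ref{scalar}}
We argue by induction on $m$. By Corollary \ref{projective}, Proposition \ref{lines} and duality, we may assume that $r\ge2$ and $m-r\ge3$. For a subspace $H$, let $f_H$ be the restriction of $f$ to $\G_r(H)$.

The laws of parameters $\operatorname{diag}(1,\ldots,1,1/j)$ tend to the uniform law on the Grassmannian of a hyperplane. Apply Lemma \ref{fatou} to the powers of $f$, and use Fubini's theorem. For almost every hyperplane $H$, we find that the moments of $f_H$ have the form $w^k$ under almost every Cauchy law of $\G_r(H)$. By continuity this holds under all of them. So $f_H$ is constant or Cauchy-preserving. In the second case, induction gives
\[
f_H=\Phi_H\circ t_H,
\]
where $t_H$ is attached to subspaces $A_H\subset B_H\subset H$. Here $\dim A_H=m-r-2\ge1$, and $B_H$ has codimension $r-1$ in $H$.

These subspaces are determined by $f_H$. Indeed, by \eqref{dzeta}, the gradient of the parameter map determines the plane $W_1\ominus W_0$ at every noncritical point. These planes span $W_1$, and any one of them then determines $W_0$. A countable dense set of points suffices, so $H\mapsto B_H$ is measurable.

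Let $H'$ be a second hyperplane, not containing $A_H$. The restriction of $t_H$ to $\G_r(H\cap H')$ is a pencil ratio attached to $A_H\cap H'\subset B_H\cap H'$. By Fubini's theorem, for almost all pairs $(H,H')$, the function $f_H$ is constant if and only if $f_{H\cap H'}$ is, and the same holds for $f_{H'}$. If almost all $f_H$ were constant, the constants would agree and $f$ would be constant. So almost no $f_H$ is constant, and uniqueness gives
\[
B_H\cap H'=B_{H'}\cap H
\]
for almost all pairs.

Let $h$ be a functional with kernel $H$, and $W_H=\ann B_H\subset V^*$. This space has dimension $r$ and contains $h$. The last equality reads
\[
W_H+\R h'=W_{H'}+\R h,
\]
both sides having dimension $r+1$. Fix a generic pair $H_1,H_2$, so that this relation holds between them, and between each of them and almost every $H$. Then $W_0=W_{H_1}\cap W_{H_2}$ has dimension $r-1$. For almost every $H$ we have $h\notin W_{H_1}+W_{H_2}$, whence
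\[
W_H\subset(W_{H_1}+\R h)\cap(W_{H_2}+\R h)=W_0+\R h.
\]
Comparing dimensions, we get $B_H=B\cap H$ with $B=\ann W_0$.

For $b\in B$ and $\gamma\in W_0$, consider the transvection $g=I+b\otimes\gamma$. It does not change $U\cap B$. If $b\in H$, it preserves $H$, and hence $f_H$. Every pair $(b,U)$ lies in some hyperplane, since $r+1<m$. Fubini's theorem on the manifold of triples $(b,U,H)$ with $b\in H$ and $U\subset H$ therefore gives $f\circ g=f$ almost everywhere, for almost all $(b,\gamma)$.

The stabilizer of $f$ is a closed subgroup. So it contains the group generated by all these transvections, which is transitive on the generic fibers of $U\mapsto U\cap B$. Hence $f$ is a function of the line $U\cap B$. This function is Cauchy-preserving on $\G_1(B)$, and Corollary \ref{projective} completes the proof. \qed

\section{Targets of higher dimension}
We first show that the inner functions of Theorem \ref{scalar} become M\"obius transformations as soon as they are coordinates of a map into a larger Grassmannian. Call a complex symmetric matrix \emph{null} if it has the form $vv^T$ with $v^Tv=0$.

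\begin{lemma}\label{conic}
Let $T\ne0$ be a real-linear map from traceless symmetric $3\times3$ matrices to symmetric $m\times m$ matrices. Suppose that its complexification takes null matrices to null matrices. Then $T(\xi)=\pm L\xi L^T$, where $L$ is real and $L^TL=\kappa I$ with $\kappa>0$.
\end{lemma}
\begin{proof}
Parametrize the isotropic cone of $\C^3$ by a vector $v(z)$ whose entries form a basis of the binary quadratic forms. The matrices $vv^T$ span the traceless matrices. The nonzero polynomial matrix $T(vv^T)$ is symmetric of rank one. So it equals $g\,ww^T$, where $w$ is a vector of binary forms without common zero, $w^Tw=0$, and $\deg g+2\deg w=4$.

The image of $[w]$ is invariant under conjugation, because $T$ is real. It contains no real point, because $w^Tw=0$. Hence it is neither a point nor a line, and $\deg w=2$. Absorbing the constant $g$, we can write $w=Lv$. The form $L^TL$ vanishes on the isotropic cone, so it is scalar. Finally, the reality of $T$ gives $\bar Lv=\pm Lv$ on this cone, with a constant sign. Thus $L$ is real or purely imaginary.
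\end{proof}

\begin{proposition}\label{mobius}
Let $f:\G_r(V)\to\G_s(V')$ be Cauchy-preserving, with $\dim V'\ge3$. If $t'$ is a pencil ratio on the target, then $t'\circ f$ is a pencil ratio.
\end{proposition}
\begin{proof}
Let $t'$ be attached to $A'\subset B'$. After a duality we may assume that $A'\ne0$. Replacing $A'$ by one of its hyperplanes factors $t'$ through an elementary map onto a projective plane. So we may suppose that $s=1$ and $\dim V'=3$.

Let $F$ be the map of Proposition \ref{analytic}. Each plane $\Pi\subset V'^*$ defines a pencil ratio on the target, with parameter $\zeta'_\Pi$. Theorem \ref{scalar} gives
\begin{equation}\label{commute}
\zeta'_\Pi\circ F=\Phi_\Pi\circ\zeta_\Pi,
\end{equation}
where $\Phi_\Pi$ is inner and $\zeta_\Pi$ is the parameter of a pencil ratio on the source.

Fix $\sig$, and take orthonormal coordinates for $\sig$ and $F(\sig)$. Let $T$ be the transpose of $dF$. By \eqref{dzeta}, every null $3\times3$ matrix is a multiple of some $d\zeta'_\Pi$ or of its conjugate. So $T$ takes null matrices to null matrices, by \eqref{commute}. On the nonempty open set where $T\ne0$, Lemma \ref{conic} shows that $T$ multiplies all norms by the same positive factor.

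Give $\Hp$ its hyperbolic metric. By homogeneity, the norms of $d\zeta_\Pi$ and $d\zeta'_\Pi$ depend neither on the point nor on $\Pi$. Therefore the hyperbolic dilation $\lambda(\sig)$ of $\Phi_\Pi$ at $\zeta_\Pi(\sig)$ does not depend on $\Pi$.

Since $\lambda$ is a function of $\zeta_\Pi$, its differential lies in the image under $T$ of the space of traceless symmetric tensors on $\Pi$. These spaces have trivial intersection as $\Pi$ varies, and $T$ is injective. Hence $d\lambda=0$. On an open set, $\Phi_\Pi$ thus multiplies the hyperbolic metric by a positive constant. Comparing curvatures shows that the constant is $1$. By the Schwarz--Pick lemma, $\Phi_\Pi$ is a M\"obius transformation, and it takes pencil ratios to pencil ratios.
\end{proof}

\noindent\emph{Proof of Theorem \ref{general}.}
Let $Z(U)$ be the matrix of $f(U)$ in a chart of the target. By Proposition \ref{mobius}, $u^TZw$ is a pencil ratio for all nonzero vectors $u,w$. A pencil ratio is a rational function on the complex Grassmannian, and its polar set is a single irreducible Schubert hypersurface.

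If $u^TZw$ and $u'^TZw$ had different polar sets, their sum would have two polar components, which is impossible. The same applies when $w$ varies. So all these functions have the same denominator. In the chart $X$ of the source where this denominator does not vanish, each of them has the form $c+x^TXy$. Consequently
\[
Z=Z_0+\mathcal M(X),
\]
where $\mathcal M$ is linear and its transpose takes matrices of rank one to matrices of rank one. Moreover $\mathcal M$ is surjective, since the law of $Z$ has a density.

By Westwick's theorem \cite{westwick}, a linear map between spaces of real matrices which takes every matrix of rank one to a matrix of rank one is of one of two kinds. Either it is a two-sided multiplication, possibly combined with transposition, or all the matrices in its image have a common left factor or a common right factor. In the first case $f$ has the form \eqref{elementary}, and we are done. The second case is contained in the first when $Z$ has a single row or a single column.

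It remains to exclude the second case when $Z$ has at least two rows and two columns. After a change of bases, the entries of $Z$ are then independent affine functions of one column of $X$, or of one row. The function
\[
\frac{Z_{11}Z_{22}-Z_{12}Z_{21}}{Z_{22}}
\]
is a pencil ratio on the target. By Proposition \ref{mobius}, it is also one on the source. It is therefore a quotient of two Pl\"ucker forms, each of degree at most one in the given column or row. But the displayed fraction is in lowest terms, and its numerator has degree two in these variables. This contradiction completes the proof. \qed

\end{document}
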